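\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{coro}[dfn]{Corollary}
\newtheorem{conj}[dfn]{Conjecture}
\newtheorem{claim}[dfn]{Claim}
\newtheorem{fact}[dfn]{Fact}

\begin{document}
\title{\bf\Large On the Erd\H{o}s--Rademacher problem\\ with a minimum degree condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Lo's conjecture on the minimum number of $r$-cliques in a graph with $n$ vertices and minimum degree $\delta$, together with its case of equality, for all $n$, $\delta$ and $r$. More generally, we find the sharp lower bound when the number of edges is also prescribed. It is linear in the number of edges until it meets the curve of the clique density theorem. As consequences, we obtain a sharp lower bound on the number of independent sets of each size in a graph of given order and maximum degree, and we compare the numbers of cliques of any two sizes under a minimum degree condition.
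\end{abstract}

\section{Introduction}
By Tur\'an's theorem, a graph with sufficiently many edges contains a copy of $K_r$, and the Erd\H{o}s--Rademacher problem asks how many copies are forced. Lov\'asz and Simonovits \cite{LS83} solved it for edge densities slightly above those of the Tur\'an graphs. They predicted that, asymptotically, the minimum is always attained by a complete multipartite graph whose parts have equal size, except for one that may be smaller. This statement, now called the clique density theorem, was proved by Razborov \cite{Raz08} for $r=3$, by Nikiforov \cite{Nik11} for $r=4$, and by Reiher \cite{Rei16} in general. The asymptotically extremal graphs were described in \cite{PR17,KLPS20}.

Throughout, $e(G)$ is the number of edges of a graph $G$ and $N_r(G)$ is the number of its $r$-cliques. We write $x_+=\max\{x,0\}$.

The answer changes when $G$ is subject to a further constraint. For instance, Liu and Mubayi \cite{LM22} and Balogh and Clemen \cite{BC23}, following Xiao and Katona \cite{XK21}, prescribed the number of vertices needed to meet all $r$-cliques. Here we prescribe the minimum degree. For integers $n>\delta\ge1$, let $k_r(n,\delta)$ be the least value of $N_r(G)$ over all $n$-vertex graphs $G$ with minimum degree at least $\delta$. Define integers $D,p,a$ by
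\[
D=n-\delta,\qquad n=pD+a,\qquad 1\le a\le D,
\]
and for $r\ge2$ put
\[
g_r(n,\delta)=\binom{p-1}{r}D^r+\binom{p-1}{r-1}D^{r-1}(D+a)+\binom{p-1}{r-2}D^{r-2}\,\frac{a(D+a)}2 .
\]
The join of several graphs is their disjoint union together with all edges between different ones.

\begin{conj}[Lo, \cite{Lo12}]\label{conj-Lo}
For all $n>\delta\ge1$ and $r\ge3$ we have $k_r(n,\delta)\ge g_r(n,\delta)$. For $r\le p+1$, a graph attains this bound if and only if it is the join of $p-1$ independent sets of size $D$ and an $a$-regular triangle-free graph on $D+a$ vertices.
\end{conj}

Lo \cite{Lo12} treated the range $\delta\le 4n/5$ and some further cases, and he verified the conjecture for $K_{p+2}$-free graphs. The case $r=3$ is related, by complementation, to maximizing the number of triangles under a degree condition. That problem was solved by Chase \cite{Cha20} for graphs of bounded maximum degree, and exact results for regular graphs were recently obtained by Chen, Gong, Lu, Tu and Yuan \cite{CGLTY26}. In fact, the inequality in Conjecture~\ref{conj-Lo} for $r=3$ can be deduced from Chase's theorem. For $r\ge4$ there is no such reduction, and to our knowledge the conjecture has remained open.

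We prove Conjecture~\ref{conj-Lo} in full, with no assumption that $n$ is large. It is one endpoint of a theorem in which both the minimum degree and the number of edges are given, and the other endpoint is the clique density theorem.

\subsection{Cliques and missing edges}
Let $K=K(n,\delta)$ be the complete $(p+1)$-partite graph with $p$ parts of size $D$ and one part of size $a$. Put
\[
\lambda_r=\binom{p-1}{r-2}D^{r-2}\qquad\text{and}\qquad m^*=e(K)-\frac{n\delta}2=\frac{a(D-a)}2 .
\]
Thus $\lambda_r$ counts the $r$-cliques of $K$ through an edge that meets the part of size $a$, and
\[
g_r(n,\delta)=N_r(K)-\lambda_r m^*.
\]
An $n$-vertex graph with minimum degree at least $\delta$ has $e(K)-m$ edges for some $m\le m^*$. We call $m$ its number of \emph{missing edges}, although the graph need not be a subgraph of $K$.

For $0\le m\le m^*$, let $\mathcal H_m(n,\delta)$ be the family of joins of $p-1$ independent sets of size $D$ and a triangle-free graph with $D+a$ vertices, $aD-m$ edges and minimum degree at least $a$. The graphs in Conjecture~\ref{conj-Lo} are the members of $\mathcal H_{m^*}(n,\delta)$.

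\begin{fact}\label{fact-construction}
Let $m$ be an integer with $0\le m\le m^*$.
\begin{itemize}
\item Each $G\in\mathcal H_m(n,\delta)$ has minimum degree at least $\delta$, and $N_r(G)=N_r(K)-\lambda_rm$ for all $r\ge2$.
\item The family $\mathcal H_m(n,\delta)$ is nonempty if $D+a$ is even or $m\le m^*-a/2$.
\end{itemize}
\end{fact}

The first item is a direct count. For the second, take a bipartite graph with parts of sizes $\lfloor (D+a)/2\rfloor$ and $\lceil (D+a)/2\rceil$, minimum degree $a$, and $a\lceil (D+a)/2\rceil$ edges. Then add edges between its parts until there are $aD-m$ of them.

Our main theorem says that a missing edge never saves more than $\lambda_r$ cliques.

\begin{thm}\label{thm-main}
Let $n>\delta\ge1$ and $r\ge3$. Let $G$ be an $n$-vertex graph with minimum degree at least $\delta$ and $e(K)-m$ edges, where $m\ge0$. Then
\[
N_r(G)\ge N_r(K)-\lambda_r m .
\]
If $m>0$ and $r\le p+1$, then equality holds if and only if $G\in\mathcal H_m(n,\delta)$.
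\end{thm}

When $e(G)\ge e(K)$, the multipartite graphs of Lov\'asz and Simonovits have parts of size at most $D+o(n)$, so the degree condition has no effect on the asymptotic minimum. Hence Theorem~\ref{thm-main} and the clique density theorem together determine the least $K_r$-density for every edge density and every lower bound on the minimum degree. At $m=m^*$ we obtain the following.

\begin{coro}\label{coro-Lo}
Conjecture~\ref{conj-Lo} is true. In particular, $k_r(n,\delta)=g_r(n,\delta)$ whenever $D+a$ is even, and in all cases
\[
g_r(n,\delta)\le k_r(n,\delta)\le g_r(n,\delta)+\lambda_r a/2 .
\]
\end{coro}

The proof bears some resemblance to an argument of Liu and Mubayi \cite{LM22}. They count the potential cliques of a complete multipartite graph, subtract a loss for each of $m$ missing edges, and let the part sizes be real. They then show that trading missing edges for a change in the part sizes lowers the count, which leads to $m=0$. In their problem $m$ is bounded, and the partition is supplied by a stability argument. Here $m$ may be quadratic in $n$ and no partition is available; we make a similar trade by lowering vertex weights. This shrinks the last part of $K$ and changes $m$. Either we reach $m=0$, where the clique density theorem applies, or we reach a graph in which induction applies to every neighborhood.

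The use of first-order conditions to control neighborhoods goes back to \cite{Raz08,Nik11,Rei16}. For triangles we also need a counting inequality from the proof of Chase's theorem by Chao and Dong \cite{CD22}, and a stronger induction hypothesis that accounts for vertices of large degree.

\subsection{Independent sets}
Cutler and Radcliffe \cite{CR14} showed that, when $D$ divides $n$, a disjoint union of copies of $K_D$ has the fewest independent sets among all $(D-1)$-regular graphs on $n$ vertices. Taking complements in Corollary~\ref{coro-Lo} gives a bound for every $n$. The coefficients of $1$, $x$ and $x^2$ below are immediate.

\begin{coro}\label{coro-indep}
Let $F$ be a graph with maximum degree at most $D-1$ on $pD+a$ vertices, where $p\ge1$ and $1\le a\le D$. For every $r$, the number of independent $r$-sets of $F$ is at least the coefficient of $x^r$ in
\[
(1+Dx)^{p-1}\Big(1+(D+a)x+\frac{a(D+a)}2x^2\Big).
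\]
If $D+a$ is even, then one $(D-1)$-regular graph attains all these bounds.
\end{coro}

A regular graph of odd degree has $D$ and $a$ even. So for regular graphs of odd degree, the corollary gives the exact minimum for every possible order.

\subsection{Cliques of two sizes}
Theorem~\ref{thm-main} remains true when the edges are replaced by cliques of any size smaller than $r$.

\begin{thm}\label{thm-two}
Let $n>\delta\ge1$ and $2\le t<r\le p+1$, and let $G$ be an $n$-vertex graph with minimum degree at least $\delta$.
\begin{itemize}
\item[(a)] If $\mu\ge0$ is real and $N_t(G)\ge N_t(K)-\lambda_t\mu$, then $N_r(G)\ge N_r(K)-\lambda_r\mu$.
\item[(b)] We have $N_r(G)/g_r(n,\delta)\ge N_t(G)/g_t(n,\delta)$.
\end{itemize}
\end{thm}

Both parts are sharp by Fact~\ref{fact-construction}. Lo \cite{Lo12} proved (b) for $K_{p+2}$-free graphs. Our proof of Theorem~\ref{thm-two} uses the clique-to-clique density theorem from the recent preprints of Ma, Wang and Zhu \cite{MWZ26} and Li, Liu and Zhang \cite{LLZ26}. The other results of this paper do not depend on it.

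\section{Proofs}
\subsection{Lemmas}
A \emph{weighted graph} is a finite simple graph $G$ with a weight $w(v)\ge0$ on each vertex. Vertices of weight zero are always discarded. For $U\subseteq V(G)$ let $w(U)=\sum_{v\in U}w(v)$. Let $N_r(G)$ be the sum of $\prod_{v\in Q}w(v)$ over all $r$-cliques $Q$ of $G$.

We write $\Gamma(v)$ for the neighborhood of $v$ and $G_v$ for the weighted graph induced on $\Gamma(v)$. Put
\[
c(v)=w\big(V(G)\setminus\Gamma(v)\big),
\]
so that $v$ counts as one of its own non-neighbors. For $u\in\Gamma(v)$, let $c_v(u)$ be the same quantity computed in $G_v$. Clearly $c_v(u)\le c(u)$.

For an integer $q\ge0$ and a real number $x$, let
\[
P_r(q,x)=\binom qr+x\binom q{r-1}.
\]
When $x\ge0$, this counts the $r$-cliques of a complete multipartite graph with $q$ parts of weight $1$ and one part of weight $x$. If $G$ has total weight $q+x$, then $2N_2(G)=(q+x)^2-\sum_vw(v)c(v)$, while $2P_2(q,x)=(q+x)^2-q-x^2$. Hence
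\begin{equation}\label{eq-edges}
2\big(P_2(q,x)-N_2(G)\big)=\sum_vw(v)c(v)-q-x^2=x(1-x)-\sum_vw(v)\big(1-c(v)\big).
\end{equation}

We use the clique density theorem in the following form.

\begin{thm}[\cite{Raz08,Nik11,Rei16} and \cite{PR17,KLPS20}]\label{thm-CDT}
Let $p\ge1$ and $r\ge2$ be integers, let $\alpha\in[0,1]$, and let $G$ be a weighted graph of total weight $p+\alpha$.
\begin{itemize}
\item[(a)] If $N_2(G)\ge P_2(p,\alpha)$, then $N_r(G)\ge P_r(p,\alpha)$. If the first inequality is strict and $r\le p+1$, then so is the second.
\item[(b)] If $3\le r\le p+1$, $N_2(G)=P_2(p,\alpha)$ and $N_r(G)=P_r(p,\alpha)$, then $G$ is $K_{p+2}$-free.
\end{itemize}
\end{thm}

After rescaling, (a) is \cite[Theorem 5.1]{Rei16} combined with the monotonicity of the extremal function \cite[Section 4]{Rei16}. Part (b) follows from the description of the extremal graphons, given in \cite{PR17} for $r=3$ and in \cite{KLPS20} for all $r$. At this edge density, such a graphon is either $K_r$-free or a join of $p-1$ independent sets and a triangle-free graphon.

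\begin{dfn}
Let $p\ge1$ be an integer and let $\alpha\in[0,1]$. A weighted graph $G$ has \emph{type} $(p,\alpha)$ if its total weight is $p+\alpha$ and $c(v)\le1$ for every vertex $v$. For such a graph put
\[
m(G)=P_2(p,\alpha)-N_2(G),\qquad L_r(G)=N_r(G)-P_r(p,\alpha)+\binom{p-1}{r-2}m(G),
\]
and, for $2\le r\le p+1$,
\[
m_r(G)=\frac{P_r(p,\alpha)-N_r(G)}{\binom{p-1}{r-2}}=m(G)-\frac{L_r(G)}{\binom{p-1}{r-2}} .
\]
A vertex $v$ is \emph{heavy} if $c(v)<\alpha$. We write $\alpha_v=1+\alpha-c(v)$.
\end{dfn}

The word ``heavy'' is taken from \cite{Lo12}. Note that $m_2=m$, and that \eqref{eq-edges} gives
\begin{equation}\label{eq-mbound}
m(G)\le\alpha(1-\alpha)/2 .
\end{equation}
If $p\ge2$ and $v$ is not heavy, then $G_v$ has type $(p-1,\alpha_v)$. If $v$ is heavy, then $G_v$ has type $(p,\alpha-c(v))$. All quantities attached to $G_v$ refer to these types.

With $p$ fixed and $\alpha=w(V(G))-p$, the functions $m$ and $L_r$ are polynomials in the weights. Let $\partial_v$ denote the derivative with respect to $w(v)$.

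\begin{lemma}\label{lem-derivative}
Let $G$ have type $(p,\alpha)$ and let $r\ge3$. For every vertex $v$,
\begin{equation}\label{eq-derivative}
\partial_vm=c(v)-\alpha\qquad\text{and}\qquad \partial_vL_r=N_{r-1}(G_v)-P_{r-1}(p-1,\alpha_v).
\end{equation}
If in addition $r\le p+1$ and $G$ has no heavy vertex, then
\begin{equation}\label{eq-average}
\frac r{r-2}\big(m(G)-m_r(G)\big)=m(G)-\frac1{p-1}\sum_vw(v)\,m_{r-1}(G_v).
\end{equation}
\end{lemma}
\begin{proof}
We have $\partial_v\alpha=1$ and $\partial_vN_j=N_{j-1}(G_v)$. Thus $\partial_vm=p-w(\Gamma(v))=c(v)-\alpha$, and
\[
\partial_vL_r=N_{r-1}(G_v)-\binom p{r-1}+\binom{p-1}{r-2}\big(c(v)-\alpha\big).
\]
Since $c(v)-\alpha=1-\alpha_v$, Pascal's rule gives \eqref{eq-derivative}.

By \eqref{eq-edges}, $\sum_vw(v)(c(v)-\alpha)=2m(G)+p(1-\alpha)$. Using $p\binom{p-1}{r-2}=(r-1)\binom p{r-1}$, we get
\begin{align*}
\sum_vw(v)\,\partial_vL_r
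&=rN_r(G)-\binom p{r-1}(p-r+1+r\alpha)+2\binom{p-1}{r-2}m(G)\\
&=rL_r(G)-(r-2)\binom{p-1}{r-2}m(G).
\end{align*}
Under the additional assumptions, \eqref{eq-derivative} reads $\partial_vL_r=-\binom{p-2}{r-3}m_{r-1}(G_v)$. Dividing by $(r-2)\binom{p-1}{r-2}=(p-1)\binom{p-2}{r-3}$ yields \eqref{eq-average}.
\end{proof}

Let $G$ have type $(p,\alpha)$. A \emph{shrinking} of $G$ is obtained by replacing $w$ with a weight function $w'$ such that $0\le w'\le w$ and $w'(V(G))\ge p$. It has type $(p,\alpha')$ for some $\alpha'\le\alpha$. The shrinkings of $G$ form a compact set, and a shrinking of a shrinking of $G$ is again a shrinking of $G$. If $m(G)>0$, then $\alpha>0$ by \eqref{eq-mbound}. In that case, lowering any one weight by a sufficiently small amount gives a shrinking that still has $m>0$.

For triangles we use the corrected quantity
\[
\Psi(G)=2L_3(G)-H(G),\qquad\text{where}\quad H(G)=\sum_vw(v)\big(1-c(v)\big)\big(\alpha-c(v)\big)_+\ \ge0 .
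\]
It is continuous in the weights. The next lemma allows us to dispose of heavy vertices.

\begin{lemma}\label{lem-heavy}
Let $G$ have type $(p,\alpha)$ with $\alpha>0$, and let $G'$ arise by lowering the weight of a vertex $v$ by a sufficiently small $\varepsilon>0$. Then $G$ and $G'$ have the same heavy vertices. If $v$ is heavy, then $m(G')>m(G)$ and $\Psi(G')<\Psi(G)$.
\end{lemma}
\begin{proof}
The number $\alpha-c(u)$ drops by $\varepsilon$ if $u\in\Gamma(v)$ and is unchanged otherwise. So the set $B$ of heavy vertices does not change, and along this variation $H$ equals the polynomial $\sum_{u\in B}w(u)(1-c(u))(\alpha-c(u))$.

Suppose that $v\in B$. Then $\partial_vm<0$ by \eqref{eq-derivative}, and
\[
\partial_vH=\big(1-c(v)\big)\big(\alpha-c(v)\big)+\sum_{u\in B\cap\Gamma(v)}w(u)\big(1-c(u)\big)-\sum_{u\in B\setminus\Gamma(v)}w(u)\big(\alpha-c(u)\big).
\]
Next apply \eqref{eq-edges} to $G_v$ with $q=p-1$ and $x=\alpha_v$. Together with \eqref{eq-derivative}, this gives
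\[
2\,\partial_vL_3=\alpha_v\big(\alpha-c(v)\big)+\sum_{u\in\Gamma(v)}w(u)\big(1-c_v(u)\big).
\]
Since $1-c_v(u)\ge1-c(u)\ge0$ and $\alpha_v-(1-c(v))=\alpha$, we obtain $\partial_v\Psi\ge\alpha(\alpha-c(v))>0$.
\end{proof}

When no vertex is heavy, we can bound $L_3(G)$ in terms of the neighborhoods. For an edge $uv$ define
\[
h(uv)=p-1-w\big(\Gamma(u)\cap\Gamma(v)\big),\qquad b(uv)=w\big(V(G)\setminus(\Gamma(u)\cup\Gamma(v))\big).
\]
As $G_v$ has total weight $p-1+\alpha_v$, we have
\begin{equation}\label{eq-hb}
c_v(u)=\alpha_v+h(uv)=c(u)-b(uv).
\end{equation}

\begin{lemma}\label{lem-key}
Let $G$ have type $(p,\alpha)$, where $p\ge2$, and suppose that $G$ has no heavy vertex. Then
\[
2(p+\alpha)L_3(G)\ge\sum_vw(v)\Big(\Psi(G_v)+2\big(1-c(v)\big)m(G_v)+\sum_{u\in\Gamma(v)}w(u)\,b(uv)\,h(uv)_+\Big).
\]
\end{lemma}
\begin{proof}
Write $W=p+\alpha$. Let $A_{xy}=0$ if $xy$ is an edge and $A_{xy}=1$ otherwise, so that $A_{xx}=1$. Put
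\[
I(G)=\sum_{x,y,z}w(x)w(y)w(z)A_{xy}A_{yz}A_{zx},\qquad S(G)=\sum_vw(v)\big(1-c(v)\big)\big(c(v)-\alpha\big),
\]
where the first sum is over all ordered triples, with repetitions allowed. Expanding the product $(1-A_{xy})(1-A_{yz})(1-A_{zx})$ gives Goodman's formula
\[
6N_3(G)=W^3-3W\sum_vw(v)c(v)+3\sum_vw(v)c(v)^2-I(G).
\]
In the same way, $6P_3(p,\alpha)=W^3-3W(p+\alpha^2)+2(p+\alpha^3)$. By \eqref{eq-edges}, it follows that
\begin{align}
6L_3(G)&=-3(1+\alpha)\Big(\sum_vw(v)c(v)-p-\alpha^2\Big)+3\sum_vw(v)c(v)^2-I(G)-2(p+\alpha^3)\notag\\
&=p+\alpha^3-I(G)-3S(G).\label{eq-goodman}
\end{align}

We now derive a weighted form of the inequality of Chao and Dong \cite{CD22}. Sum each of the products
\begin{gather*}
(1-A_{vx})(1-A_{vy})(1-A_{vz})A_{xy}A_{yz}A_{zx},\\
A_{vx}A_{vy}A_{vz}(1-A_{xy})(1-A_{yz})(1-A_{zx})
\end{gather*}
over all ordered quadruples, with weight $w(v)w(x)w(y)w(z)$. In both expansions, the three terms of degree four are triangles with a pendant edge, the three terms of degree five are copies of $K_4$ minus an edge, and the term of degree six is $K_4$. The signs agree as well. So the first sum minus the second equals $W\,I(G)-\sum_vw(v)c(v)^3$. The first sum is $\sum_vw(v)I(G_v)$ and the second is nonnegative. Hence
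\begin{equation}\label{eq-claw}
\sum_vw(v)I(G_v)\ge W\,I(G)-\sum_vw(v)c(v)^3 .
\end{equation}

Since $\alpha_v+c(v)=1+\alpha$, we have
\[
\alpha_v^3+c(v)^3=1+\alpha^3-3(1+\alpha)\big(1-c(v)\big)\big(c(v)-\alpha\big).
\]
Apply \eqref{eq-goodman} to each $G_v$, which has type $(p-1,\alpha_v)$, and then use \eqref{eq-claw}. This gives
\begin{align*}
\sum_vw(v)\big(6L_3(G_v)+3S(G_v)\big)
&\le\sum_vw(v)\big(p-1+\alpha_v^3+c(v)^3\big)-W\,I(G)\\
&=W\big(6L_3(G)+3S(G)\big)-3(1+\alpha)S(G),
\end{align*}
or equivalently,
\begin{equation}\label{eq-step}
2WL_3(G)+(p-1)S(G)\ge\sum_vw(v)\big(2L_3(G_v)+S(G_v)\big).
\end{equation}

By \eqref{eq-hb} and the identity $x+(-x)_+=x_+$,
\begin{align*}
2L_3(G_v)+S(G_v)
&=\Psi(G_v)+\sum_{u\in\Gamma(v)}w(u)\big(1-c(u)+b(uv)\big)h(uv)_+\\
&\ge\Psi(G_v)+\sum_{u\in\Gamma(v)}w(u)\,b(uv)\,h(uv)_++\sum_{u\in\Gamma(v)}w(u)\big(1-c(u)\big)h(uv).
\end{align*}
For a fixed vertex $u$,
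\[
\sum_{v\in\Gamma(u)}w(v)h(uv)=(p-1)(p-1+\alpha_u)-2N_2(G_u)=(p-1)\big(c(u)-\alpha\big)+2m(G_u).
\]
Exchanging the order of summation, we get
\[
\sum_vw(v)\sum_{u\in\Gamma(v)}w(u)\big(1-c(u)\big)h(uv)=(p-1)S(G)+2\sum_uw(u)\big(1-c(u)\big)m(G_u).
\]
When this is substituted into \eqref{eq-step}, the terms $(p-1)S(G)$ cancel and the lemma follows.
\end{proof}

The last lemma is needed only for the cases of equality.

\begin{lemma}\label{lem-turan}
Let $q\ge1$ be an integer. Let $G$ be a $K_{q+1}$-free weighted graph of total weight $q$ with $c(v)\le1$ for all $v$. Then $G$ is complete $q$-partite, and each part has weight $1$.
\end{lemma}
\begin{proof}
Any set of fewer than $q$ vertices has a common neighbor, so every clique lies in a $q$-clique. The non-neighborhoods of the vertices of a $q$-clique cover $V(G)$, so they are disjoint and have weight $1$. Thus $c(v)=1$ for all $v$, and adjacent vertices have no common non-neighbor. Hence non-adjacency is an equivalence relation whose classes have weight $1$.
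\end{proof}

\subsection{Proof of Theorem \ref{thm-main} for triangles}
Call a weighted graph of type $(p,\alpha)$ \emph{standard} if it is the join of $p-1$ independent sets of weight $1$ and a triangle-free graph. The following statement is stronger than $L_3\ge0$, and the extra strength is what Lemma~\ref{lem-key} requires of the neighborhoods.

\begin{prop}\label{prop-triangles}
Let $G$ have type $(p,\alpha)$ with $m(G)\ge0$. Then $\Psi(G)\ge0$. If $\Psi(G)=0$, then $G$ is $K_{p+2}$-free and has no heavy vertex. If $\Psi(G)=0$ and $m(G)>0$, then $G$ is standard.
\end{prop}
\begin{proof}
We use induction on $p$. Call $G$ \emph{minimal} if it minimizes $\Psi$ among its shrinkings with $m\ge0$. It suffices to prove the proposition for minimal graphs. Indeed, the inequality then follows for all graphs by compactness, and consequently every graph with $m\ge0$ and $\Psi=0$ is minimal.

So let $G$ be minimal. By Lemma~\ref{lem-heavy} it has no heavy vertex, and hence $\Psi(G)=2L_3(G)$. If $p=1$, then $L_3(G)=N_3(G)$ and all assertions are clear. Assume that $p\ge2$.

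\medskip
\noindent\textbf{Case 1:} $m(G)=0$.

Here $L_3(G)=N_3(G)-P_3(p,\alpha)$, and the assertions follow from Theorem~\ref{thm-CDT}.

\medskip
\noindent\textbf{Case 2:} $m(G)>0$.

Slightly lowering the weight of a vertex $v$ keeps $m>0$ and, by Lemma~\ref{lem-heavy}, keeps $H=0$. Minimality therefore gives $\partial_vL_3\le0$, which by \eqref{eq-derivative} means that $m(G_v)\ge0$. The induction hypothesis now gives $\Psi(G_v)\ge0$. So every term on the right-hand side in Lemma~\ref{lem-key} is nonnegative, and $\Psi(G)\ge0$.

Suppose that $\Psi(G)=0$. Then all these terms vanish. By induction, each $G_v$ is $K_{p+1}$-free and has no heavy vertex. Thus $G$ is $K_{p+2}$-free, and \eqref{eq-hb} shows that $h(uv)\ge0$ for every edge $uv$. It follows that $b(uv)h(uv)=0$ for every edge $uv$.

\begin{claim}\label{claim-edge}
Some edge $uv$ satisfies $h(uv)=0$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim-edge}]
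Otherwise $b(uv)=0$ for all edges, so non-adjacency is transitive and $G$ is complete multipartite. The weights $x_i$ of its parts are at most $1$ and add up to $p+\alpha$. By convexity, $\sum_vw(v)c(v)=\sum_ix_i^2\le p+\alpha^2$. Now \eqref{eq-edges} gives $m(G)\le0$, a contradiction.
\end{proof}

For this edge, the set $\Gamma(u)\cap\Gamma(v)$ has weight $p-1$ and spans no $K_p$. By Lemma~\ref{lem-turan}, it is the disjoint union of $p-1$ independent sets of weight $1$. Since $c\le1$, each of these sets is completely joined to the rest of $G$. As $G$ is $K_{p+2}$-free, the remaining vertices span no triangle. Hence $G$ is standard.
\end{proof}

\subsection{Proofs of Theorem \ref{thm-main} and Corollary \ref{coro-Lo}}
We now pass from triangles to larger cliques.

\begin{prop}\label{prop-cliques}
Let $r\ge3$, and let $G$ have type $(p,\alpha)$ with $m(G)\ge0$. Then $L_r(G)\ge0$. If $L_r(G)=0$, $m(G)>0$ and $r\le p+1$, then $G$ is standard.
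\end{prop}
\begin{proof}
We use induction on $r$, for all $p$ at once. Since $2L_3\ge\Psi$, the case $r=3$ follows from Proposition~\ref{prop-triangles}. If $r\ge p+2$, then $L_r=N_r\ge0$. So let $4\le r\le p+1$.

As before, we may assume that $G$ minimizes $L_r$ among its shrinkings with $m\ge0$. If $m(G)=0$, then $L_r(G)\ge0$ by Theorem~\ref{thm-CDT}(a). Assume that $m(G)>0$. Then $\partial_vL_r\le0$ for every vertex $v$, that is,
\begin{equation}\label{eq-firstorder}
N_{r-1}(G_v)\le P_{r-1}(p-1,\alpha_v).
\end{equation}

\begin{claim}\label{claim-links}
No vertex of $G$ is heavy, and $m(G_v)\ge0$ for every vertex $v$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim-links}]
Suppose that $\gamma=\alpha-c(v)>0$. Then $G_v$ has type $(p,\gamma)$, and $m(G_v)\le\gamma/2$ by \eqref{eq-mbound}. Apply the induction hypothesis if $m(G_v)\ge0$, and Theorem~\ref{thm-CDT}(a) otherwise. In both cases
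\begin{align*}
N_{r-1}(G_v)&\ge\binom p{r-1}+\gamma\binom p{r-2}-\frac\gamma2\binom{p-1}{r-3}\\
&>\binom p{r-1}+\gamma\binom{p-1}{r-2}=P_{r-1}(p-1,1+\gamma).
\end{align*}
This contradicts \eqref{eq-firstorder}, because $\alpha_v=1+\gamma$.

So each $G_v$ has type $(p-1,\alpha_v)$. Since $r-1\le p$, the strict part of Theorem~\ref{thm-CDT}(a) and \eqref{eq-firstorder} rule out $m(G_v)<0$.
\end{proof}

By the claim and the induction hypothesis, $m_{r-1}(G_v)\le m_2(G_v)$ for every $v$. Comparing \eqref{eq-average} for $r$ with \eqref{eq-average} for $3$, we obtain
\[
\frac r{r-2}\big(m(G)-m_r(G)\big)\ge3\big(m(G)-m_3(G)\big)=\frac{3L_3(G)}{p-1}\ge0 .
\]
Hence $L_r(G)\ge0$. If equality holds, then $L_3(G)=0$, and so $G$ is standard.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Give each vertex of $G$ the weight $1/D$. The degree condition says that $c(v)\le1$ for all $v$, so the resulting weighted graph $G'$ has type $(p,a/D)$. Moreover,
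\[
m(G')=\frac m{D^2}\qquad\text{and}\qquad L_r(G')=\frac{N_r(G)-N_r(K)+\lambda_rm}{D^r}.
\]
Proposition~\ref{prop-cliques} gives the inequality. If equality holds with $m>0$ and $r\le p+1$, then $G$ is the join of $p-1$ independent sets of size $D$ and a triangle-free graph. The latter has $D+a$ vertices, $aD-m$ edges and minimum degree at least $\delta-(p-1)D=a$. Thus $G\in\mathcal H_m(n,\delta)$. The converse is part of Fact~\ref{fact-construction}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro-Lo}]
The upper bounds on $k_r(n,\delta)$ follow from Fact~\ref{fact-construction}. For the lower bound we may assume that $r\le p+1$, as otherwise $g_r(n,\delta)=0$. Then $\lambda_r>0$.

Let $G$ have minimum degree at least $\delta$ and $e(K)-m$ edges, so that $m\le m^*$. If $m<0$, then $N_r(G)>N_r(K)\ge g_r(n,\delta)$ by Theorem~\ref{thm-CDT}(a). If $m\ge0$, then Theorem~\ref{thm-main} gives
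\[
N_r(G)\ge g_r(n,\delta)+\lambda_r(m^*-m)\ge g_r(n,\delta).
\]

Suppose that $N_r(G)=g_r(n,\delta)$, so that $m=m^*$. If $m^*>0$, then $G\in\mathcal H_{m^*}(n,\delta)$ by Theorem~\ref{thm-main}. If $m^*=0$, then $a=D$, and Theorem~\ref{thm-CDT}(b) and Lemma~\ref{lem-turan} with $q=p+1$ show that $G\cong K\in\mathcal H_0(n,\delta)$. Conversely, every member of $\mathcal H_{m^*}(n,\delta)$ attains the bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm-two}}
The following result takes the place of Theorem~\ref{thm-CDT}. We state it for weighted graphs, which are step graphons after rescaling.

\begin{thm}[\cite{MWZ26,LLZ26}]\label{thm-c2c}
Let $2\le t\le p$ and $\alpha\in[0,1]$. If a weighted graph $G$ of total weight $p+\alpha$ satisfies $N_t(G)=P_t(p,\alpha)$, then $N_{t+1}(G)\ge P_{t+1}(p,\alpha)$.
\end{thm}

\begin{lemma}\label{lem-slope}
Let $2\le t\le p$, and let $G$ have type $(p,\alpha)$ with $m_t(G)<0$. Then
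\[
N_{t+1}(G)-P_{t+1}(p,\alpha)>\frac{p-t+1}t\big(N_t(G)-P_t(p,\alpha)\big).
\]
\end{lemma}
\begin{proof}
Let $W=p+\alpha$. For $z\in(0,1]$ put $q=\lfloor W/z\rfloor\ge p$ and $f_j(z)=z^jP_j(q,W/z-q)$. The function $f_j$ is continuous, $f_j(1)=P_j(p,\alpha)$, and $f_j(z)\to W^j/j!$ as $z\to0$. Since $P_t(p,\alpha)<N_t(G)<W^t/t!$, there is $z_0\in(0,1)$ with $f_t(z_0)=N_t(G)$. Dividing all weights by $z_0$ and applying Theorem~\ref{thm-c2c}, we get $N_{t+1}(G)\ge f_{t+1}(z_0)$.

On an open interval where $q$ is constant, and for $j\in\{t,t+1\}$,
\[
f_j'(z)=(j-1)\binom q{j-1}z^{j-2}\big(W-(q+1)z\big)<0 .
\]
Using $z>p/(q+1)$ and $t\le p\le q$, we find that
\[
\frac{f_{t+1}'(z)}{f_t'(z)}=\frac{(q-t+1)z}{t-1}>\frac{p-t+1}{p+1}\cdot\frac p{t-1}>\frac{p-t+1}t .
\]
Integration over $[z_0,1]$ finishes the proof.
\end{proof}

By Theorem~\ref{thm-CDT}(a), Proposition~\ref{prop-cliques} and \eqref{eq-mbound}, every $G$ of type $(p,\alpha)$ satisfies
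\begin{equation}\label{eq-mt}
m_t(G)\le m(G)_+\le\alpha(1-\alpha)/2\qquad(2\le t\le p+1).
\end{equation}

\begin{prop}\label{prop-two}
Let $2\le t\le p$ and let $G$ have type $(p,\alpha)$.
\begin{itemize}
\item[(i)] If $m_t(G)\ge0$, then $m_{t+1}(G)\le m_t(G)$.
\item[(ii)] Let $\theta\le(p-t+1)/t$ and $\kappa=\binom{p-1}{t-1}-\theta\binom{p-1}{t-2}$. Then $\kappa>0$ and
\[
N_{t+1}(G)-\theta N_t(G)\ge P_{t+1}(p,\alpha)-\theta P_t(p,\alpha)-\kappa\,\frac{\alpha(1-\alpha)}2 .
\]
\end{itemize}
\end{prop}
\begin{proof}
We first show that (i) implies (ii). The number $\kappa$ is positive because $\binom{p-1}{t-1}/\binom{p-1}{t-2}=(p-t+1)/(t-1)>\theta$. If $m_t(G)<0$, then the inequality follows from Lemma~\ref{lem-slope}. Otherwise, by (i), its left-hand side is at least $P_{t+1}(p,\alpha)-\theta P_t(p,\alpha)-\kappa\,m_t(G)$, and we apply \eqref{eq-mt}.

We prove (i) by induction on $t$. The case $t=2$ is contained in Proposition~\ref{prop-cliques}. Let $t\ge3$, and put
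\[
\sigma=\frac{p-t+1}{t-1},\qquad \Phi=L_{t+1}-\sigma L_t=\binom{p-1}{t-1}(m_t-m_{t+1}).
\]
We may assume that $G$ minimizes $\Phi$ among its shrinkings with $m_t\ge0$. If $m_t(G)=0$, then $\Phi(G)\ge0$ by Theorem~\ref{thm-c2c}. Otherwise \eqref{eq-mt} gives $m(G)\ge m_t(G)>0$, so $\alpha>0$ and $\partial_v\Phi\le0$ for every $v$. By \eqref{eq-derivative}, this says that
\begin{equation}\label{eq-two}
N_t(G_v)-\sigma N_{t-1}(G_v)\le P_t(p-1,\alpha_v)-\sigma P_{t-1}(p-1,\alpha_v)=\binom pt-\sigma\binom p{t-1}.
\end{equation}
The equality holds because $\binom{p-1}{t-1}=\sigma\binom{p-1}{t-2}$.

Suppose that $v$ is heavy, so that $G_v$ has type $(p,\gamma)$ with $\gamma>0$. Apply (ii) to $G_v$, with $t-1$ in place of $t$ and $\theta=\sigma$. The corresponding constant is
\[
\kappa=\binom{p-1}{t-2}-\sigma\binom{p-1}{t-3}=\binom p{t-1}-\sigma\binom p{t-2}>0 .
\]
We obtain
\[
N_t(G_v)-\sigma N_{t-1}(G_v)\ge\binom pt-\sigma\binom p{t-1}+\kappa\gamma-\kappa\,\frac{\gamma(1-\gamma)}2,
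\]
which contradicts \eqref{eq-two}.

Hence each $G_v$ has type $(p-1,\alpha_v)$. By \eqref{eq-two} and Lemma~\ref{lem-slope}, applied with $p-1$ and $t-1$, we have $m_{t-1}(G_v)\ge0$. So $m_t(G_v)\le m_{t-1}(G_v)$ by induction. Now \eqref{eq-average} and the inequality $m(G)\ge m_t(G)$ give
\[
\frac{t+1}{t-1}\big(m(G)-m_{t+1}(G)\big)\ge\frac t{t-2}\big(m(G)-m_t(G)\big)\ge\frac{t+1}{t-1}\big(m(G)-m_t(G)\big).
\]
This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-two}]
By iteration, it is enough to treat $r=t+1$. Give each vertex the weight $1/D$ and let $\alpha=a/D$. Proposition~\ref{prop-two}(i) and Lemma~\ref{lem-slope} show that $m_{t+1}\le(m_t)_+$, which proves (a).

For (b), let $\hat g_j=g_j(n,\delta)/D^j$, which is positive for $2\le j\le p+1$. The right-hand side in Proposition~\ref{prop-two}(ii) equals $\hat g_{t+1}-\theta\hat g_t$. For $\theta_0=(p-t+1)/t$ it is at most
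\[
P_{t+1}(p,\alpha)-\theta_0P_t(p,\alpha)=\binom p{t+1}-\theta_0\binom pt<0 .
\]
Thus $\hat g_{t+1}/\hat g_t<\theta_0$. Applying Proposition~\ref{prop-two}(ii) with $\theta=\hat g_{t+1}/\hat g_t$ gives (b).
\end{proof}

\section{Concluding remarks}
Corollary~\ref{coro-Lo} gives the exact value of $k_r(n,\delta)$ whenever an $a$-regular triangle-free graph on $D+a$ vertices exists. In the other cases Conjecture~\ref{conj-Lo} predicts no exact value, and we have determined $k_r(n,\delta)$ only up to an additive error of $\lambda_ra/2=O(n^{r-1})$.

Two obstructions arise when $D+a$ is odd. If $a$ is odd, then $m^*$ is not an integer, and the proof of Corollary~\ref{coro-Lo} improves the lower bound to $g_r(n,\delta)+\lambda_r/2$. If $a>2D/3$, then by the Andr\'asfai--Erd\H{o}s--S\'os theorem \cite{AES74} a triangle-free graph on $D+a$ vertices with minimum degree $a$ is bipartite, so it cannot be regular. One can then allow either extra edges or a few triangles in this part. It would be interesting to know the exact minimum in this range.

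\begin{thebibliography}{99}
\small
\bibitem{AES74} B. Andr\'asfai, P. Erd\H{o}s and V. T. S\'os. On the connection between chromatic number, maximal clique and minimal degree of a graph. \emph{Discrete Math.} 8 (1974), 205--218.

\bibitem{BC23} J. Balogh and F. C. Clemen. On stability of the Erd\H{o}s--Rademacher problem. \emph{Illinois J. Math.} 67 (2023), 1--11.

\bibitem{CD22} T.-W. Chao and Z. Dong. A simple proof of the Gan--Loh--Sudakov conjecture. \emph{Electron. J. Combin.} 29(3) (2022).

\bibitem{Cha20} Z. Chase. The maximum number of triangles in a graph of given maximum degree. \emph{Adv. Comb.} (2020), Paper No. 10.

\bibitem{CGLTY26} Y.-H. Chen, S.-C. Gong, C. Lu, Z. Tu and L.-T. Yuan. The maximum number of triangles in regular graphs. arXiv:2610.39461, 2026.

\bibitem{CR14} J. Cutler and A. J. Radcliffe. The maximum number of complete subgraphs in a graph with given maximum degree. \emph{J. Combin. Theory Ser. B} 104 (2014), 60--71.

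\bibitem{KLPS20} J. Kim, H. Liu, O. Pikhurko and M. Sharifzadeh. Asymptotic structure for the clique density theorem. \emph{Discrete Anal.} (2020), Paper No. 19.

\bibitem{LLZ26} H. Li, H. Liu and Y. Zhang. A higher-order clique density theorem. arXiv:2607.06545, 2026.

\bibitem{LM22} X. Liu and D. Mubayi. On a generalized Erd\H{o}s--Rademacher problem. \emph{J. Graph Theory} 100 (2022), 101--126.

\bibitem{Lo12} A. Lo. Cliques in graphs with bounded minimum degree. \emph{Combin. Probab. Comput.} 21 (2012), 457--482.

\bibitem{LS83} L. Lov\'asz and M. Simonovits. On the number of complete subgraphs of a graph II. In \emph{Studies in Pure Mathematics}, Birkh\"auser, 1983, 459--495.

\bibitem{MWZ26} J. Ma, T. Wang and T. Zhu. On clique-to-clique densities. arXiv:2606.31967, 2026.

\bibitem{Nik11} V. Nikiforov. The number of cliques in graphs of given order and size. \emph{Trans. Amer. Math. Soc.} 363 (2011), 1599--1618.

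\bibitem{PR17} O. Pikhurko and A. Razborov. Asymptotic structure of graphs with the minimum number of triangles. \emph{Combin. Probab. Comput.} 26 (2017), 138--160.

\bibitem{Raz08} A. Razborov. On the minimal density of triangles in graphs. \emph{Combin. Probab. Comput.} 17 (2008), 603--618.

\bibitem{Rei16} C. Reiher. The clique density theorem. \emph{Ann. of Math.} 184 (2016), 683--707.

\bibitem{XK21} C. Xiao and G. O. H. Katona. The number of triangles is more when they have no common vertex. \emph{Discrete Math.} 344 (2021), 112330.
\end{thebibliography}
\end{document}
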